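\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Traveling salesman in graph inverse limits by slicing]{A slicing proof of the Analyst's traveling salesman theorem in graph inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of both halves of the traveling salesman theorem of G.~C.~David and Schul for the inverse limits of metric graphs of Laakso and Cheeger--Kleiner. Each half follows by counting finitely many points at a fixed height and integrating over the height. No filtrations or martingales are used, and the curve through a given set is built by joining each point to its nearest higher neighbor.
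\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Analyst's traveling salesman theorem estimates the length of the shortest curve through a set by adding up its deviations from straight lines over all locations and scales. For $E\subset\RR^d$ and a cube $Q$, let $\beta_E(Q)\diam(Q)$ be the radius of the thinnest tube about a line that contains $E\cap Q$.

\begin{thm}[Jones \cite{Jo90}, Okikiolu \cite{Ok92}]
The least length of a connected set containing a bounded set $E\subset\RR^d$ is comparable, with constants depending on $d$, to
$$\diam(E)+\sum_{Q\text{ dyadic}}\beta_E(3Q)^2\diam(Q).$$
\end{thm}

Schul extended this result to Hilbert space \cite{Sc07}. There are also versions in the Heisenberg group \cite{FFP07, LS16} and in general metric spaces \cite{Ha05, DS21}.

G.~C.~David and Schul \cite{DS17} proved a version in the inverse limits of graphs studied by Cheeger and Kleiner \cite{CK15}, which generalize a construction of Laakso \cite{La00}. Their proof is long. The upper bound for the $\beta$-sum uses filtrations of the curve, an estimate from the Hilbert space theory, systems of cubes, and a geometric martingale. The construction of the curve uses an algorithm that lifts subgraphs from one level to the next, a case analysis that reconnects the lifts, and a recursion on the points that were missed. We know of no other proof. The later upper bound in \cite{DS21}, which concerns different $\beta$-numbers, again uses filtrations and a martingale.

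Here we prove the theorem of \cite{DS17}, under the same hypotheses and with the same conclusions, by two direct counting arguments.

\subsection{Definition of the spaces and notation}
Balls $B(z,r)$ are open, and $\lambda B(z,r)=B(z,\lambda r)$. A set is \emph{$\rho$-separated} if its distinct points are at distance at least $\rho$. A \emph{path} is a continuous image of a compact interval, and an \emph{arc} is a homeomorphic one. We write $|I|$ for the length of an interval $I$.

\begin{definition}\label{admissible}
An inverse system $X_0\xleftarrow{\pi_0}X_1\xleftarrow{\pi_1}X_2\leftarrow\cdots$ is \emph{admissible}, with \emph{data} an integer $m\geq2$ and constants $\eta,\Delta>0$, if it has these properties for every $n\geq0$.
\begin{enumerate}[(1)]
\item $X_n$ is a nonempty connected graph of valence at most $\Delta$. It carries a path metric $d_n$ in which each edge is an isometric copy of $[0,m^{-n}]$.
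\item $X_0=[0,1]$.
\item After each edge of $X_n$ is cut into $m$ equal edges, $\pi_n\colon X_{n+1}\to X_n$ is an open simplicial map that is isometric on each edge.
\item The fibers of $\pi_n$ have diameter at most $\eta m^{-n}$.
\end{enumerate}
\end{definition}

Throughout, $X$ is the limit of such a system. Its points are the sequences $(v_n)$ with $v_n\in X_n$ and $\pi_n(v_{n+1})=v_n$, and its metric is $d((v_n),(w_n))=\lim_n d_n(v_n,w_n)$. The projections to $X_n$ from $X$ and from the later graphs are all written $\pi_n$. We call $h=\pi_0$ the \emph{height}. It is $1$-Lipschitz, and by (2) and (3) it maps each edge of $X_n$ isometrically onto an interval $[jm^{-n},(j+1)m^{-n}]$ with $j$ an integer.

Fix a constant $\kappa\geq1$, depending only on $\eta$, such that
\begin{equation}\label{approx}
d_n(\pi_n x,\pi_n y)\leq d(x,y)\leq d_n(\pi_n x,\pi_n y)+\kappa m^{-n}\qquad(x,y\in X,\ n\geq0).
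\end{equation}
Lemma \ref{lifting} shows that there is one.

\subsection{Main results}
Fix $A\geq4\kappa$. For each edge $e$ of $X_n$, choose $z_e\in X$ projecting to the midpoint of $e$. Let $\cB_n$ be the family of the balls $B(z_e,Am^{-n})$, and let $\cB=\bigcup_{n\geq0}\cB_n$. We write $z_B$ and $r_B$ for the center and radius of $B\in\cB$. In \cite{DS17}, $\kappa$ is called $C_\eta$ and $A$ is the first integer above $100C_\eta$, so that $A$ is determined by the data.

A \emph{monotone geodesic} is a set $L\subset X$ that $h$ maps isometrically onto $[0,1]$. For $E\subset X$ and $B\in\cB$, put
$$\beta_E(B)=\frac1{\diam(B)}\,\inf_L\,\sup_{x\in E\cap B}\dist(x,L),$$
where $L$ ranges over monotone geodesics and an empty supremum is $0$. The two halves of the theorem of David and Schul are as follows.

\begin{thm}\label{upperbound}
For each $p>1$ there is a constant $C_p$, depending only on $p$, $A$ and the data, such that every compact connected set $\Gamma\subset X$ satisfies
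$$\sum_{B\in\cB}\beta_\Gamma(B)^p\diam(B)\leq C_p\,\cH^1(\Gamma).$$
\end{thm}

An example in \cite{DS17} shows that $p=1$ cannot be allowed.

\begin{thm}\label{construction}
Let $\epsilon=1/(16Am)$. There is a constant $C$, depending only on $A$ and the data, such that every compact set $E\subset X$ lies in a compact connected set $G\subset X$ with
$$\cH^1(G)\leq C\Big(\diam(E)+\sum_{B\in\cB,\ \beta_E(B)\geq\epsilon}\diam(B)\Big).$$
\end{thm}

For Theorem \ref{upperbound}, suppose that a parametrization of $\Gamma$ visits the height $t$ exactly $N(t)$ times. We attach to $t$ at most $2N(t)+1$ subsets of $\Gamma$. If $\Gamma$ deviates by $\delta$ from every monotone geodesic in a ball, then one of these sets lies near the ball and has diameter $\gtrsim\delta$, for all $t$ in an interval of length $\gtrsim\delta$. Summing a geometric series and integrating in $t$ finishes the proof.

For Theorem \ref{construction}, we join each point of a finite subset of $E$ to its nearest higher neighbor. We give the point an interval of heights directly above it, half as long as this connection. Two points whose intervals overlap cannot both be close to one monotone geodesic, so the overlap is controlled by the balls with $\beta\geq\epsilon$.

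Several ingredients have earlier sources. The closest precedent for slicing is the proof of Jones' upper bound by Bishop and Peres \cite[Chapter 10]{BP17}, which counts the points of a curve on each line and applies Crofton's formula; see also \cite{Bi22}. The two cases of Proposition \ref{detect} are a form of the division into flat and non-flat balls used in \cite{Ok92, Sc07, DS17}. The observation that a path which does not turn back in $X_n$ stays near a monotone geodesic is from \cite{DS17}. Lemma \ref{pairs} uses the farthest-point ordering of \cite{Go85} and is a weak relative of the pair decompositions of \cite{CaK95}. The tree in Part \ref{constructionpart} is known to probabilists as a minimal directed spanning tree \cite{BR04, PW10}.

Besides the Arzel\`a--Ascoli theorem, we use only two classical facts about length, which are stated in Section \ref{slices}.

\section{Preliminaries}

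The elementary facts in this section are essentially those of \cite{CK13, CK15, DS17}. We derive them from Definition \ref{admissible}. The letter $C$ denotes constants that depend only on $A$, the data, and any parameters shown as subscripts.

\subsection{Basic lemmas}

\begin{lemma}\label{lifting}
\leavevmode
\begin{enumerate}[(a)]
\item Inequality \eqref{approx} holds with $\kappa=\max(1,2\eta)$.
\item The map $\pi_n\colon X\to X_n$ is onto. An arc in $X_n$, parametrized by length, has a $1$-Lipschitz lift to $X$ through any prescribed point above it.
\item $X$ is compact and geodesic, and $\diam(X)\leq2\kappa$.
\item Every point of $X$ lies on a monotone geodesic. If $h$ is strictly monotone along an arc $P\subset X_n$, then $P\subset\pi_n(L)$ for some monotone geodesic $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $X_{j+1}$. By openness, each edge of the subdivided $X_j$ at $\pi_j(v)$ is the image of an edge at $v$. Hence an arc in $X_j$ lifts, edge by edge, to an arc of the same length through any prescribed point above it. In particular $\pi_j$ is onto, since $X_j$ is connected. Given $v,w\in X_{j+1}$, lift a geodesic from $\pi_jv$ to $\pi_jw$ so that it starts at $v$. It ends in the same fiber as $w$, so
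$$d_j(\pi_jv,\pi_jw)\leq d_{j+1}(v,w)\leq d_j(\pi_jv,\pi_jw)+\eta m^{-j}.$$
Summing over $j\geq n$ gives (a), and lifting through all levels gives (b).

By \eqref{approx} with $n=0$, the spaces $X$ and $X_n$ have diameter at most $2\kappa$. The valence bound then makes each $X_n$ a finite graph, and $X$ is compact by \eqref{approx} and a diagonal argument. For $x,y\in X$, a geodesic from $\pi_nx$ to $\pi_ny$ lifts to a path of length at most $d(x,y)$ that starts at $x$ and ends within $\kappa m^{-n}$ of $y$. Arzel\`a--Ascoli completes (c).

For (d), a $1$-Lipschitz lift of $X_0$ is a monotone geodesic because $h$ is $1$-Lipschitz. By (b) there is such a lift through each point. Given $P$, parametrize it by height, lift it to $X$, and extend it at both ends by lifting the rest of $X_0$.
\end{proof}

\begin{lemma}\label{packing}
A $\rho$-separated subset of $X$ of diameter at most $M\rho$ has at most $C_M$ points.
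\end{lemma}

\begin{proof}
We may assume $\rho\leq2\kappa$. Choose $n\geq1$ with $2\kappa m^{-n}<\rho\leq2\kappa m^{1-n}$. By \eqref{approx}, no two of the points project into the same edge of $X_n$. The projections are within $2\kappa mM$ edge-lengths of one another, so the valence bound limits the number of edges containing them.
\end{proof}

\begin{lemma}\label{paths}
Let $\sigma$ be a path in $X$.
\begin{enumerate}[(a)]
\item If $x,y\in\sigma$ and $d(x,y)\geq3\kappa m^{-n}$, then $\pi_n(\sigma)$ contains an edge of $X_n$ all of whose points are within distance $2m^{-n}$ of $\pi_nx$.
\item $\diam(\sigma)\leq3\kappa m\diam(h(\sigma))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\pi_n(\sigma)$ contains an arc from $\pi_nx$ to $\pi_ny$, which has length at least $2m^{-n}$ by \eqref{approx}. Its initial subarc of length $2m^{-n}$ contains a whole edge. For (b), if $\diam(\sigma)>0$, choose $n\geq1$ with $3\kappa m^{-n}\leq\diam(\sigma)<3\kappa m^{1-n}$. Then $\diam(h(\sigma))\geq m^{-n}$ by (a).
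\end{proof}

\subsection{Balls and beta numbers}
The centers of the balls of $\cB_n$ are $m^{-n}$-separated, since their projections are. Lemma \ref{packing} therefore gives
\begin{equation}\label{overlap}
\#\{B\in\cB_n: x\in\lambda B\}\leq C_\lambda\qquad(x\in X,\ n\geq0,\ \lambda\geq1).
\end{equation}
Each ball contains a lift of its defining edge, so
\begin{equation}\label{diamB}
r_B/A\leq\diam(B)\leq2r_B.
\end{equation}
We count a ball once for each edge that defines it. By \eqref{overlap} and \eqref{diamB}, discarding repetitions would only change the constants in the theorems.

Since a monotone geodesic passes through every point, we also have
\begin{equation}\label{trivial}
\beta_E(B)\diam(B)\leq\diam(E\cap B).
\end{equation}

\part{The upper bound}

In this part we prove Theorem \ref{upperbound}. Fix a compact connected set $\Gamma\subset X$. We may assume that $0<\cH^1(\Gamma)<\infty$.

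\section{The curve and its slices}\label{slices}

Put $\ell=2\cH^1(\Gamma)$. A compact connected metric space of finite length is the image of a path of at most twice that length \cite[Theorem 4.4]{AO17}. So there is a $1$-Lipschitz surjection $\gamma\colon[0,\ell]\to\Gamma$. Let
$$f=h\circ\gamma,\qquad N(t)=\#f^{-1}(t).$$
Banach's indicatrix theorem \cite{Ba25} says that, for a continuous real function on a compact interval, the integral of the number of preimages equals the total variation. Thus
\begin{equation}\label{banach}
\int_\RR N(t)\,dt\leq\ell.
\end{equation}
Let $T$ be the interval of all numbers within distance $\diam(\Gamma)$ of $h(\Gamma)$. Then $|T|\leq3\ell$.

We will need to represent all pairs of points at a given height by only $N(t)$ of them.

\begin{lemma}\label{pairs}
Every finite set $F\subset X$ has a family $\cP(F)$ of at most $\#F$ two-point subsets with the following property. If $x,y\in F$ and $D=d(x,y)>0$, then some $W\in\cP(F)$ satisfies $W\subset B(x,4D)$ and $\diam(W)\geq D/2$.
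\end{lemma}

\begin{proof}
List $F$ as $x_1,x_2,\dots$, each time choosing a point as far as possible from the set already listed. For $i\geq2$, let $W_i$ consist of $x_i$ and a nearest earlier point. These sets form $\cP(F)$.

Let $i$ be the first index for which $\{x_1,\dots,x_i\}$ meets both of the disjoint balls $B(x,D/2)$ and $B(y,D/2)$. Then $x_i$ lies in one of them, and the earlier points miss that ball and meet the other. The center of the missed ball is at distance at least $D/2$ from the earlier points, so $\diam(W_i)\geq D/2$ by the choice of $x_i$. The earlier point in the other ball gives $\diam(W_i)<2D$. As $d(x,x_i)<3D/2$, we get $W_i\subset B(x,4D)$.
\end{proof}

\begin{definition}
When $N(t)<\infty$, let $\cW_t$ be the family consisting of
\begin{itemize}
\item the \emph{excursions} $\gamma(I)$, where $I$ is a component of $[0,\ell]\setminus f^{-1}(t)$, and
\item the \emph{pairs} in $\cP(\Gamma\cap h^{-1}(t))$.
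\end{itemize}
\end{definition}

There are at most $N(t)+1$ excursions and $N(t)$ pairs, so
\begin{equation}\label{count}
\#\cW_t\leq2N(t)+1.
\end{equation}

\section{Balls with positive $\beta$}

\begin{prop}\label{detect}
There are constants $c>0$ and $\lambda\geq1$, depending only on the data, for which the following holds. Let $B\in\cB$ and suppose that $\delta=\beta_\Gamma(B)\diam(B)>0$. Then there is an interval $T_B\subset T$ with $|T_B|\geq c\delta$ such that, whenever $t\in T_B$ and $N(t)<\infty$, some $W\in\cW_t$ satisfies
$$W\subset\lambda B\quad\text{and}\quad\diam(W)\geq c\delta.$$
\end{prop}

\begin{proof}
Put $c=1/(24\kappa m)$, $\mu=13\kappa m$ and $\lambda=9\mu$. By \eqref{trivial}, we have $\delta\leq2r_B$ and $\delta\leq\diam(\Gamma)\leq2\kappa$. Choose $k\geq1$ so that $u=m^{-k}$ satisfies
$$6\kappa u\leq\delta<6\kappa mu.$$
Then $u/4\geq c\delta$.

Let $a$ and $b$ be the infimum and supremum of $h$ on $\Gamma\cap B$. Pick $s$ with $\gamma(s)\in B$, and let $J$ be the component of $f^{-1}([a-3u,b+3u])$ containing $s$. Since $|f(J)|\leq2r_B+6u\leq4r_B$, Lemma \ref{paths}(b) gives
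$$\gamma(J)\subset\mu B.$$

\emph{Case 1: $f(J)$ omits an endpoint of $[a-3u,b+3u]$.} By symmetry, suppose that it omits $b+3u$. Take $T_B=[a-2u,a-u]$, which lies in $T$ because $2u\leq\diam(\Gamma)$. For $t\in T_B$, let $I$ be the component of $[0,\ell]\setminus f^{-1}(t)$ containing $s$. To leave $J$, the interval $I$ would have to contain a point of $J$ where $f$ equals $a-3u$ or $b+3u$. The first is impossible since $f>t$ on $I$, and the second is excluded by assumption. Hence the excursion $W=\gamma(I)$ lies in $\mu B$. Either $f=t$ at an endpoint of $I$, in which case $\diam(W)\geq f(s)-t\geq u$, or $W=\Gamma$, in which case $\diam(W)\geq\delta$.

\smallskip
\emph{Case 2: $f(J)=[a-3u,b+3u]$.} We claim that $Y=\pi_k(\Gamma\cap\mu B)$ contains two distinct edges $e,e'$ of $X_k$ with $h(e)=h(e')$.

Suppose not. The path $\pi_k(\gamma(J))\subset Y$ contains an arc from height $a-3u$ to height $b+3u$. Removing the partial edges at its ends leaves an arc $P$, made of whole edges, with
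$$h(P)\supset[a-2u,b+2u].$$
Consecutive edges of $P$ lie over different intervals, so $h$ is strictly monotone along $P$. By Lemma \ref{lifting}(d), $P\subset\pi_k(L)$ for some monotone geodesic $L$.

Let $x\in\Gamma\cap B$. Since $\diam(\Gamma)\geq6\kappa u$, we can follow $\gamma$ from $x$, forward or backward, until it first reaches distance $3\kappa u$ from $x$. This path stays in $2B$, as $3\kappa u\leq r_B$. By Lemma \ref{paths}(a), $Y$ contains an edge all of whose points are within $2u$ of $\pi_kx$. The heights of this edge lie in $[a-2u,b+2u]$, so it lies over the same interval as some edge of $P$. By our supposition it is that edge of $P$. Now \eqref{approx} gives
$$\dist(x,L)\leq2u+\kappa u\leq\delta/2.$$
This holds for every $x\in\Gamma\cap B$, contrary to the definition of $\delta$. The claim follows.

Let $T_B$ be the middle half of $h(e)=h(e')$, so that $T_B\subset h(\Gamma)$ and $|T_B|=u/2$. For $t\in T_B$, the points of $e$ and $e'$ at height $t$ are each at least $u/4$ from every vertex, and hence at least $u/2$ apart. They are the projections of points $x,y\in\Gamma\cap\mu B$ of height $t$, and
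$$u/2\leq d(x,y)\leq2\mu r_B.$$
Lemma \ref{pairs} gives a pair $W\in\cW_t$ with $W\subset9\mu B$ and $\diam(W)\geq u/4$.
\end{proof}

\section{Proof of Theorem \ref{upperbound}}

Let $W\subset X$ have positive diameter. If $W\subset\lambda B$, then $r_B\geq\diam(W)/(2\lambda)$, and by \eqref{overlap} each $\cB_n$ contains boundedly many such balls. Since $p>1$, summing a geometric series gives
\begin{equation}\label{geometric}
\sum_{B\in\cB,\ W\subset\lambda B}\Big(\frac{\diam(W)}{r_B}\Big)^{p-1}\leq C_p.
\end{equation}

From now on we sum only over balls with $\beta_\Gamma(B)>0$. Fix $t$ with $N(t)<\infty$; by \eqref{banach}, almost every $t$ qualifies. If $t\in T_B$, then Proposition \ref{detect} and \eqref{diamB} give $W\in\cW_t$ with $W\subset\lambda B$ and $\beta_\Gamma(B)\leq(A/c)\diam(W)/r_B$. So \eqref{geometric} and \eqref{count} yield
$$\sum_{B:\ t\in T_B}\beta_\Gamma(B)^{p-1}\leq C_p\,(2N(t)+1).$$
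Finally, we use $\beta_\Gamma(B)\diam(B)\leq|T_B|/c$ and integrate over $T$:
\begin{align*}
\sum_B\beta_\Gamma(B)^p\diam(B)
&\leq\frac1c\int_T\ \sum_{B:\ t\in T_B}\beta_\Gamma(B)^{p-1}\,dt\\
&\leq C_p\int_T(2N(t)+1)\,dt\leq5C_p\,\ell=10C_p\,\cH^1(\Gamma).
\end{align*}
This proves Theorem \ref{upperbound}.\qed

\part{The construction}\label{constructionpart}

In this part we prove Theorem \ref{construction}. Fix a nonempty compact set $E\subset X$. Call $B\in\cB$ \emph{bad} if $\beta_E(B)\geq\epsilon$, and put
$$\Sigma=\diam(E)+\sum_{B\text{ bad}}\diam(B).$$
We assume that $\Sigma<\infty$, since otherwise $G=X$ will do.

\section{Finite sets}

\begin{lemma}\label{badball}
Let $x,y\in E$ and $\rho=d(x,y)>0$, and suppose that $|h(x)-h(y)|\leq\rho/2$. Then there is a bad ball $B$ with
$$d(x,z_B)+\rho<r_B\leq Am\rho.$$
\end{lemma}

\begin{proof}
Choose $n\geq0$ with $2\kappa m^{-n-1}<\rho\leq2\kappa m^{-n}$, and let $B\in\cB_n$ be the ball of an edge containing $\pi_nx$. By \eqref{approx}, $d(x,z_B)<2\kappa m^{-n}$. The displayed inequalities follow, since $A\geq4\kappa$. In particular $x,y\in B$.

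Suppose that $x$ and $y$ are within distance $s$ of points $x'$ and $y'$ of a monotone geodesic. Then
$$\rho\leq2s+d(x',y')=2s+|h(x')-h(y')|\leq4s+\rho/2.$$
So $s\geq\rho/8$, and $\beta_E(B)\geq\rho/(16r_B)\geq\epsilon$.
\end{proof}

\begin{prop}\label{tree}
Let $x_1,\dots,x_q$ be distinct points of $E$ with $h(x_1)\geq\dots\geq h(x_q)$. For $i\geq2$, put $\ell_i=\min_{j<i}d(x_i,x_j)$. Then
$$\sum_{i=2}^q\ell_i\leq C\,\Sigma.$$
\end{prop}

\begin{proof}
For $t\in\RR$, let
$$S_t=\{i\geq2: h(x_i)\leq t\leq h(x_i)+\ell_i/2\}.$$
Then $\sum_i\ell_i=2\int_\RR\#S_t\,dt$, and $S_t$ is empty for $t$ outside an interval of length $\frac32\diam(E)$.

Fix $t$. For each $i\in S_t$ other than the smallest, put
$$\rho_i=\min\{d(x_i,x_j): j\in S_t,\ j<i\}\geq\ell_i,$$
and let $j$ attain the minimum. Since $j<i$ and both indices are in $S_t$,
\begin{equation}\label{level}
h(x_i)\leq h(x_j)\leq t\leq h(x_i)+\rho_i/2.
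\end{equation}
So Lemma \ref{badball} applies with $x=x_i$ and $y=x_j$. Assign $i$ to the bad ball $B$ that it provides. By \eqref{level},
$$|t-h(z_B)|\leq\rho_i/2+d(x_i,z_B)<r_B.$$

If $i'<i$ are both assigned to $B$, then $d(x_i,x_{i'})\geq\rho_i\geq r_B/(Am)$. The points whose indices are assigned to $B$ all lie in $B$, so by Lemma \ref{packing} there are at most $C$ of them. Therefore
$$\#S_t\leq1+C\,\#\{B\text{ bad}:|t-h(z_B)|<r_B\}.$$
Integrating over those $t$ for which $S_t$ is nonempty, we obtain
$$\sum_{i=2}^q\ell_i\leq3\diam(E)+4C\sum_{B\text{ bad}}r_B.$$
The proposition now follows from \eqref{diamB}.
\end{proof}

\section{Proof of Theorem \ref{construction}}

List a finite subset of $E$ as in Proposition \ref{tree}. Start with the constant path at $x_1$. For $i=2,\dots,q$ in turn, insert a geodesic round trip to $x_i$ from a nearest earlier point. The resulting path visits the whole subset and has length $2\sum_i\ell_i\leq C\Sigma$.

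Now take finite sets $F_1\subset F_2\subset\cdots$ whose union is dense in $E$. We have just found $C\Sigma$-Lipschitz maps $g_n\colon[0,1]\to X$ with $F_n\subset g_n([0,1])$. Since $X$ is compact, a subsequence converges uniformly to a $C\Sigma$-Lipschitz map $g$. Its image $G$ is compact and connected, and $\cH^1(G)\leq C\Sigma$. It contains every $F_n$, and so it contains $E$.\qed

\end{document}
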